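\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ric}{\mathbf{ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Matter out of Noncommutative Geometry.\\ The Reach of a Finite Model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the groupoid model with a finite group $G$, space-time geometry is obtained by averaging a noncommutative one. We ask which space-times come in this way from vacuum solutions. Let $n=|G|$. We prove that every four-dimensional Lorentz metric, whatever its matter content, agrees at any given point, up to derivatives of order $\frac16(n^4-n^2)-3$, with the average of an exact local vacuum solution whose inner metric is positive definite. This is sharp up to a constant factor: the statement fails at order $\frac23(n^2+2)(n^2+3)-4$, even if indefinite or complex inner metrics are allowed. Analogous bounds hold in every dimension $m\ge3$. We also show that a generic space-time is nowhere an exact average for any finite group, and that an analytic Friedmann universe can be one only if its Hubble function satisfies an algebraic differential equation.
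\end{abstract}

\section{Introduction}

Several approaches to unification replace the functions on space-time by a noncommutative algebra and build geometry on its derivations (see, for example, \cite{DKM}). Heller, Odrzyg\'o\'zd\'z, Pysiak and Sasin \cite{HOPS} did this for the convolution algebra of a transformation groupoid with a finite group $G$. They showed that the usual geometry of space-time is recovered by averaging, and they proposed that matter should arise from the noncommutative geometry itself, so that the basic equation has no source. The proposal was also pursued for the Lorentz group \cite{HPS}.

In \cite{HOPS} the space-time part of the Einstein equation separates from the inner part, and no matter appears in it. Heller, Miller, Pysiak and Sasin \cite{HMPS} then allowed general metrics on the module of derivations. They found that the vacuum equation, projected to space-time, contains matter terms, and they gave two Friedmann-like solutions for $G=\mathbb Z_2$ (see also \cite{MH}). These works do not determine which space-times, and hence which kinds of matter, can be produced.

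Two classical lines of work are close to this question. By the Campbell--Magaard theorem (see \cite{RTZ}), every analytic space-time is locally a hypersurface in a Ricci-flat space. That construction lets the metric depend on the extra coordinate, whereas the metric of the finite model takes values in the center and depends on space-time alone. Rainich theory \cite{Rainich,KT} describes the metrics produced by a given source, such as a Maxwell field or one scalar field. In the finite model the number of fields grows with the group.

We answer the question at the level of derivatives at a point, up to a constant factor. Let $k(n)$ be the largest $k$ such that every $k$-jet of a Lorentz metric is the $k$-jet of the average of a local vacuum solution with $|G|=n$. In four dimensions we prove
\begin{equation}\label{main}
\tfrac16(n^4-n^2)-3\;\le\;k(n)\;<\;\tfrac23(n^2+2)(n^2+3)-4 .
\end{equation}
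The lower bound is attained with a positive definite inner metric and any prescribed cosmological constant. The upper bound holds for all metrics of the model. Thus the model produces arbitrary matter to any finite order when the group is large enough. We also prove that finite groups cannot produce arbitrary matter exactly, even in Friedmann universes.

Some of our tools are borrowed. The relation to Kaluza--Klein theory \cite{Kerner} is standard. Formal integrability \cite{Gold} was applied to the Einstein equations by Gasqui \cite{Gasqui}. Linearizing at a specially prepared map is Nash's idea \cite{Nash}, and counting free Taylor coefficients goes back to Einstein \cite{Einstein}. The step responsible for the power $n^4$ is Lemma 3. It shows that a number of waves only linear in $k$ produces every linearized Ricci tensor up to order $k-2$.

Section 2 recalls the geometry of the model, and Section 3 defines the average of a general metric. In Section 4 we prove three lemmas on polynomial waves. They are used in Section 5 to construct vacuum solutions. The obstructions are derived in Section 6. Section 7 treats the smallest groups, and Section 8 summarizes the results.

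\section{Geometry of the Groupoid}

Let $\dim M=m\ge3$ and $|G|=n\ge2$. Throughout the paper
\[
N=n^2-1,\qquad r=\tfrac12m(m-1),\qquad d=m-1+N .
\]
Our considerations are local, so we take $E=M\times G$ and $\Gamma=E\times G$. The convolution algebra of $\Gamma$ is $\cA\cong C^\infty(M)\otimes M_n(\mathbb C)$, and its center is identified with $C^\infty(M)$ by the normalized trace \cite{HOPS}. The module $\operatorname{Der}\cA$ has the local basis
\[
\partial_\mu\quad(\mu=0,\dots,m-1),\qquad \ad e_a\quad(a=1,\dots,N).
\]
Here $\partial_\mu$ acts entrywise, and $(e_a)$ is a basis of $\mathfrak{su}(n)$, orthonormal for minus the Killing form. The dual basis is $(dx^\mu,\theta^a)$. Indices $A,B$ run over the whole basis, and $\partial_a=0$ on the center. We write $t=x^0$.

As in \cite{HMPS}, a \emph{metric} is a nondegenerate symmetric center-valued bilinear form $\cG$ on $\operatorname{Der}\cA$. Its components $\cG_{AB}$ are smooth, possibly complex, functions on $M$. The Koszul formula gives the Levi-Civita connection and the Ricci form $\ric$. We call $\cG$ a \emph{vacuum solution} if
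\begin{equation}\label{vac}
\ric=\lambda\,\cG .
\end{equation}
This is the eigenvalue equation of \cite{HOPS}, with $\Lambda=-\lambda$, imposed on all derivations. For $\lambda=0$ it is the equation of \cite{HMPS,MH}.

The basis above has the same brackets as the frame on $M\times SU(n)$ formed by the $\partial_\mu$ and the left-invariant vector fields $e_a$. Hence $\ric$ is the Ricci tensor of the metric with components $\cG_{AB}(x)$ in that frame. In particular the contracted Bianchi identity holds:
\begin{equation}\label{bianchi}
\beta_\cG(\ric)=0,\qquad\text{where}\quad \beta_\cG S=\operatorname{div}S-\tfrac12\,d\tr S .
\end{equation}
It forces $\lambda$ to be constant on connected $M$, even if $\lambda$ is first allowed to be a function.

The components of $\ric$ are polynomials in $\cG^{AB}$, in $\cG_{AB}$ and its first two derivatives, and in the structure constants. The terms without structure constants are those of the usual coordinate formula. They include all terms with second derivatives.

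\section{Averaging of the Metric}

Suppose that the block $(\cG^{\mu\nu})$ of the inverse metric is real and Lorentzian. We call its inverse $g=(g_{\mu\nu})$ the \emph{average} of $\cG$. Equivalently, the \emph{inner metric} $h=(\cG_{ab})$ is nondegenerate and
\begin{equation}\label{KK}
\cG=g_{\mu\nu}dx^\mu dx^\nu+h_{ab}(\theta^a+\omega^a_\mu dx^\mu)(\theta^b+\omega^b_\nu dx^\nu).
\end{equation}
For a \emph{block diagonal} metric, $\omega=0$, this is exactly the average of \cite{HOPS}.

For $\omega\ne0$ the block $(\cG_{\mu\nu})$ would not serve as an average. Indeed, conjugation by a map $U:M\to SL_n(\mathbb C)$ is an automorphism of $\cA$, and it acts on derivations by
\begin{equation}\label{gauge}
\partial_\mu\mapsto\partial_\mu-\ad\big((\partial_\mu U)U^{-1}\big),\qquad \ad b\mapsto\ad(UbU^{-1}).
\end{equation}
This preserves equation (\ref{vac}) and $g$, but in general it changes $(\cG_{\mu\nu})$.

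We call $\cG$ \emph{definite} if its components are real, its average is Lorentzian and $h$ is positive definite. The solutions constructed below are definite. The obstructions will not use this assumption.

\section{Polynomial Waves}

Let $\eta=\operatorname{diag}(-1,1,\dots,1)$ and $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu$. A \emph{wave} is a real polynomial $p$ on $\mathbb R^m$ with $\Box p=0$. Let $P_l$ be the space of homogeneous polynomials of degree $l$, and let $H_l\subset P_l$ consist of the waves. For a constant covector $\xi$ put $\partial_\xi=\xi^\mu\partial_\mu$. We write $\alpha\odot\alpha'=\frac12(\alpha\otimes\alpha'+\alpha'\otimes\alpha)$.

The second part of the first lemma is a version of Almansi's expansion \cite{Almansi}, with a null linear function in place of $|x|^2$.

\medskip\noindent
{\it Lemma 1.} (a) The maps $\Box:P_{l+2}\to P_l$ and $\partial_\xi:H_{l+1}\to H_l$, $\xi\ne0$, are onto.

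(b) Let $\xi\ne0$ be null and $u=\xi_\mu x^\mu$. Every $b\in P_l$ can be written as
\[
b=\sum_{j=0}^{\lfloor l/2\rfloor}u^jp_j,\qquad p_j\in H_{l-j}.
\]

\noindent
{\it Proof.} (a) Pair polynomials $f(\zeta)$ and $p(x)$ of equal degree by $f(\partial)p$. The transpose of $\Box$ is multiplication by $q=\eta^{\mu\nu}\zeta_\mu\zeta_\nu$, which is injective. The dual of $H_l$ is the degree $l$ part of $\mathbb R[\zeta]/(q)$, and the transpose of $\partial_\xi$ is multiplication by $\xi^\mu\zeta_\mu$. This is injective because $q$ is irreducible for $m\ge3$.

(b) For a wave $p$ we have
\begin{equation}\label{box}
\Box(u^jp)=2j\,u^{j-1}\partial_\xi p ,
\end{equation}
and therefore $\Box^j(u^jp)=2^jj!\,\partial_\xi^jp$. If $\Box^{j+1}b=0$, then $\Box^jb$ is a wave. By (a) there is $p_j\in H_{l-j}$ with $\Box^j(b-u^jp_j)=0$. Start with $j=\lfloor l/2\rfloor$ and descend. $\square$

\medskip
Put $W=\mathbb R^m\oplus\mathfrak{su}(n)$, and let $\cG_0=\eta\oplus I$ be the constant metric on $W$. With the structure constants set to zero, the Bianchi operator and the linearized Ricci operator at $\cG_0$ are
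\[
(\beta\gamma)_B=\partial^A\gamma_{AB}-\tfrac12\partial_B\tr\gamma,\qquad
(L\gamma)_{AB}=\tfrac12\big(-\Box\gamma_{AB}+\partial_A(\beta\gamma)_B+\partial_B(\beta\gamma)_A\big).
\]
They satisfy $\beta L=0$.

Fix a finite group $F$ of automorphisms of $\mathfrak{su}(n)$, acting trivially on $\mathbb R^m$. It may be the trivial group. Let $\mathcal S$ be the space of $F$-invariant symmetric forms on $W$.

\medskip\noindent
{\it Lemma 2.} For every $l\ge0$ the following sequence is exact:
\[
P_{l+2}\otimes\mathcal S\xrightarrow{\ L\ }P_l\otimes\mathcal S\xrightarrow{\ \beta\ }P_{l-1}\otimes(W^*)^F\longrightarrow0 .
\]

\noindent
{\it Proof.} Both operators commute with $F$. By averaging over $F$, it suffices to treat the trivial group.

Given a homogeneous polynomial covector $V$, define a symmetric form $v$ by solving
\[
\partial^0v_{0B}=V_B\quad(B\ne0),\qquad \partial^0v_{00}=V_0-\sum_{A\ne0}\partial^Av_{A0},
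\]
with $v_{AB}=0$ when $A,B\ne0$. Then $\gamma_V=v-(m+N-2)^{-1}(\tr v)\,\cG_0$ satisfies $\beta\gamma_V=V$. So $\beta$ is onto. If the components of $V$ are waves, Lemma 1(a) lets us choose those of $\gamma_V$ to be waves.

Now let $\beta S=0$, and solve $\Box\gamma'=-2S$. The components of $V=-\beta\gamma'$ are waves. For $\gamma=\gamma'+\gamma_V$ we get $\beta\gamma=0$ and $L\gamma=-\frac12\Box\gamma=S$. $\square$

\medskip
Let $\xi_1,\dots,\xi_r$ be the null covectors
\[
dt+dx^i,\qquad dt+\tfrac1{\sqrt2}(dx^i+dx^j)\qquad(1\le i<j\le m-1\text{ in the second family}),
\]
where $i=1,\dots,m-1$ in the first family. Let $u_\alpha$ be the linear function with $du_\alpha=\xi_\alpha$.

\medskip\noindent
{\it Lemma 3.} Let $\gamma=\gamma_{\mu\nu}dx^\mu dx^\nu$ have polynomial components of degree at most $k$, and put $J=\lfloor k/2\rfloor+1$. Then there are waves $\psi_{\alpha j}$ of degree at most $k$ such that
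\[
L\gamma=\sum_{\alpha=1}^r\sum_{j=1}^Jd(u_\alpha^j)\odot d\psi_{\alpha j}.
\]

\noindent
{\it Proof.} We may assume that $\gamma$ is homogeneous of degree $l\le k$. The restrictions of the $\xi_\alpha\otimes\xi_\alpha$ to the hyperplane $t=0$ form a basis of the symmetric forms there. So every symmetric form $s$ on $\mathbb R^m$ is uniquely $dt\odot\pi(s)$ plus a combination of the $\xi_\alpha\otimes\xi_\alpha$, where $\pi(s)$ is a covector.

The equation
\[
\partial_tX+\sum_{i\ge1}\pi(dx^i\odot\partial_iX)=\pi(\gamma),\qquad X|_{t=0}=0,
\]
is solved by recursion in powers of $t$. Its solution is a covector $X$ with components in $P_{l+1}$. It follows that
\[
\gamma=dx^\mu\odot\partial_\mu X+\sum_\alpha b_\alpha\,\xi_\alpha\otimes\xi_\alpha,\qquad b_\alpha\in P_l .
\]
The first term is a change of coordinates and is annihilated by $L$. The others are of Kerr--Schild form, and for null $\xi$
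\[
L(b\,\xi\otimes\xi)=-\tfrac12(\Box b)\,\xi\otimes\xi+\xi\odot d(\partial_\xi b).
\]
Take $b=u^jp$ with $p$ a wave. Since $\partial_\xi u=0$, equation (\ref{box}) shows that the multiples of $\xi\otimes\xi$ cancel:
\[
L(u^jp\;\xi\otimes\xi)=u^j\,\xi\odot d(\partial_\xi p)=\frac1{j+1}\,d(u^{j+1})\odot d(\partial_\xi p).
\]
Now expand each $b_\alpha$ by Lemma 1(b). $\square$

\section{Matter out of Geometry}

We first show that it is enough to solve (\ref{vac}) to finite order. We use the following theorem of Goldschmidt \cite[Theorem 9.1]{Gold}. Consider an analytic second order system, given by a fibered submanifold $R_2$ of a jet bundle, with prolongations $R_l$. Suppose that the prolonged symbols have constant dimension and that every projection $R_{l+1}\to R_l$, $l\ge2$, is onto. Then every point of $R_l$ is the $l$-jet of a local analytic solution.

\medskip\noindent
{\it Lemma 4.} Let $k\ge2$, and let $\cG$ be a definite $F$-invariant metric near $0$ with $\ric-\lambda\cG=O(|x|^{k-1})$. Then some analytic definite $F$-invariant solution of (\ref{vac}) has the same $k$-jet at $0$.

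\medskip\noindent
{\it Proof.} Regard (\ref{vac}) as an $\mathcal S$-valued equation for a definite $\mathcal S$-valued function. By (\ref{KK}), a constant change of basis preserving the inner derivations brings $\cG(0)$ to the form $\cG_0$. So Lemma 2 applies at every definite value of the metric. The case $l=0$ shows that $R_2$ is an affine bundle over the $1$-jets. Exactness for all $l$ shows that the prolonged symbols, which are the kernels of $L$, have constant dimension.

Take a point of $R_l$ and represent it by a polynomial metric. Then $\ric-\lambda\cG=S+O(|x|^l)$ with $S$ homogeneous of degree $l-1$. The lowest order term of (\ref{bianchi}) gives $\beta S=0$. By Lemma 2, $S=L\gamma$ with $\gamma$ homogeneous of degree $l+1$. The metric $\cG-\gamma$ has the same $l$-jet and defines a point of $R_{l+1}$. Goldschmidt's theorem now applies. $\square$

\medskip
Let $D_F$ be the dimension of the space of $F$-invariant traceless symmetric forms on $\mathfrak{su}(n)$.

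\medskip\noindent
{\bf Theorem 1.} {\it Let $k\ge2$ and suppose that
\[
m+r\big(\lfloor k/2\rfloor+1\big)\le D_F .
\]
Let $g$ be any smooth Lorentz metric near a point $x_0$, and let $\lambda\in\mathbb R$. Then near $x_0$ there is an analytic definite $F$-invariant solution of $\ric=\lambda\cG$ whose average has the same $k$-jet at $x_0$ as $g$.}

\medskip\noindent
{\it Proof.} Choose coordinates with $x_0=0$, $g(0)=\eta$ and $\partial g(0)=0$, and replace $g$ by its Taylor polynomial of degree $k$. Let $\rho$ be the Ricci tensor of $g$ at $0$, and put $J=\lfloor k/2\rfloor+1\le k$.

\smallskip
{\it Step 1. A scaling limit.} Our unknowns are $F$-invariant polynomials of degree at most $k$:
\begin{itemize}
\item a traceless symmetric $N\times N$ matrix $\varphi$ whose entries are waves;
\item a symmetric $N\times N$ matrix $\chi$;
\item a field $\omega^a_\mu$.
\end{itemize}
We regard $\chi$ and $\omega$ as the inner and mixed blocks of an $\mathcal S$-valued polynomial $w$ with zero space-time block. The pairs $(\varphi,w)$ form a finite-dimensional vector space. Put $h=\exp(\eps\varphi+\eps^2\chi)$ and
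\[
\cG_\eps=g_{\mu\nu}(\eps x)dx^\mu dx^\nu+h_{ab}(\theta^a+\eps^2\omega^a_\mu dx^\mu)(\theta^b+\eps^2\omega^b_\nu dx^\nu).
\]
For now we multiply the structure constants of $\mathfrak{su}(n)$ by $\eps^3$. This will be undone in Step 5.

Let $\mathcal T$ be the space of $\mathcal S$-valued polynomials of degree at most $k-2$. Let $\cE_\eps\in\mathcal T$ be the Taylor polynomial of $\ric(\cG_\eps)-\eps^2\lambda\cG_\eps$. It is analytic in $(\eps,\varphi,w)$. We claim that
\begin{equation}\label{limit}
\begin{aligned}
\cE_\eps&=\eps^2\Phi(\varphi,w)+O(\eps^3),\\
\Phi(\varphi,w)&=\rho-\lambda\cG_0+Lw-\tfrac14\tr(\partial_\mu\varphi\,\partial_\nu\varphi)\,dx^\mu dx^\nu ,
\end{aligned}
\end{equation}
where terms of degree greater than $k-2$ are dropped.

The structure constants contribute only $O(\eps^3)$, so we may set them to zero. For $\omega=0$ the mixed block of $\ric$ then vanishes, and the other two are given by the standard Kaluza--Klein formulas (compare \cite{MH}):
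\begin{align*}
\ric_{\mu\nu}&=R_{\mu\nu}-\tfrac12\nabla_\mu\nabla_\nu\log\det h-\tfrac14\tr(h^{-1}\partial_\mu h\,h^{-1}\partial_\nu h),\\
h^{-1}(\ric_{ab})&=-\tfrac12(\det h)^{-1/2}\,\nabla^\mu\big((\det h)^{1/2}h^{-1}\partial_\mu h\big).
\end{align*}
Here $R_{\mu\nu}$ and $\nabla$ belong to $g(\eps x)=\eta+O(\eps^2)$, so $R_{\mu\nu}=\eps^2\rho_{\mu\nu}+O(\eps^3)$. Moreover $\log\det h=\eps^2\tr\chi$ and
\[
h^{-1}\partial_\mu h=\eps\,\partial_\mu\varphi+\eps^2\big(\partial_\mu\chi-\tfrac12[\varphi,\partial_\mu\varphi]\big)+O(\eps^3).
\]
Since $\Box\varphi=0$, the divergence of this expression is $\eps^2\Box\chi+O(\eps^3)$. Thus $\chi$ contributes $-\frac12\partial_\mu\partial_\nu\tr\chi$ and $-\frac12\Box\chi$ to the two blocks at order $\eps^2$. These are the blocks of $L\chi$, which proves (\ref{limit}) for $\omega=0$.

Restoring $\omega$ adds $\eps^2\omega+O(\eps^3)$ to a metric of the form $\cG_0+O(\eps)$. It therefore adds $\eps^2L\omega+O(\eps^3)$ to $\ric$, and the claim follows.

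\smallskip
{\it Step 2. A zero of $\Phi$.} Choose positive numbers $c_0,\dots,c_{m-1}$ with
\begin{equation}\label{trace}
-c_0+c_1+\dots+c_{m-1}=\eta^{\mu\nu}\rho_{\mu\nu}+(N-m)\lambda .
\end{equation}
This is possible whatever the sign of the right-hand side. Let $\varphi_1,\dots,\varphi_{m+rJ}$ be the following waves:
\[
\sqrt{c_\mu}\,x^\mu\quad(0\le\mu<m),\qquad u_\alpha^j/j\quad(2\le j\le J),\qquad f(u_\alpha),
\]
where $1\le\alpha\le r$, and $f$ is the Taylor polynomial of degree $k$ of
\[
\int_0^u\Big(1-\sum_{j=2}^J\tau^{2j-2}\Big)^{1/2}d\tau .
\]
They have two properties. First, their linear span contains $u_\alpha^j$ for all $\alpha$ and all $1\le j\le J$. Second, up to terms of degree greater than $k-2$, the form
\[
\sum_id\varphi_i\otimes d\varphi_i=\sum_\mu c_\mu\,dx^\mu\otimes dx^\mu+\sum_\alpha\xi_\alpha\otimes\xi_\alpha=:Q
\]
is constant.

By the hypothesis on $D_F$, there are $m+rJ$ traceless symmetric $F$-invariant matrices $T_i$ with $\tr(T_iT_j)=\delta_{ij}$. Set
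\[
\varphi^*=2\sum_i\varphi_iT_i,\qquad \sigma=\tfrac12(\rho-\lambda\eta-Q)_{\mu\nu}x^\mu x^\nu ,
\]
and let $w^*$ have $\chi=(2\sigma/N)I$ and $\omega=0$. The space-time block of $\Phi(\varphi^*,w^*)$ is $\rho_{\mu\nu}-\lambda\eta_{\mu\nu}-\partial_\mu\partial_\nu\sigma-Q_{\mu\nu}=0$. The mixed block is zero. The inner block is $-(\lambda+\Box\sigma/N)I$, which vanishes by (\ref{trace}) because the $\xi_\alpha$ are null. Hence $\Phi(\varphi^*,w^*)=0$.

\smallskip
{\it Step 3. The linearization.} Let $\mathcal K=\ker\beta\subset\mathcal T$. We show that the image of the differential of $\Phi$ at $(\varphi^*,w^*)$ contains $\mathcal K$.

Take $S\in\mathcal K$. By Lemma 2, $S=L\gamma+Lw'$, where $\gamma$ has only a space-time block, $w'$ has none, and both have degree at most $k$. By Lemma 3 and the first property of the $\varphi_i$, there are waves $\psi_i$ of degree at most $k$ with
\[
L\gamma=-2\sum_id\varphi_i\odot d\psi_i .
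\]
The derivative of $\Phi$ in the direction $(2\sum_i\psi_iT_i,\,w')$ is then $Lw'+L\gamma=S$.

\smallskip
{\it Step 4. The nonlinear equation.} Choose a linear projection $\Pi$ of $\mathcal T$ onto $\mathcal K$. By (\ref{limit}), the map $\eps^{-2}\Pi\cE_\eps$ extends analytically to $\eps=0$, where it equals $\Pi\Phi$. By Steps 2 and 3, it vanishes at $(0,\varphi^*,w^*)$ and its derivative in $(\varphi,w)$ there is onto $\mathcal K$. The implicit function theorem gives, for all small $\eps>0$, a pair $(\varphi,w)$ with $\Pi\cE_\eps=0$. This pair tends to $(\varphi^*,w^*)$ as $\eps\to0$.

The remaining components of $\cE_\eps$ vanish because of the Bianchi identity. The operator $\beta_{\cG_\eps}$, followed by truncation at degree $k-3$, is a linear map $\beta_\eps$ on $\mathcal T$, and $\beta_\eps\to\beta$ as $\eps\to0$. Since $\beta$ is injective on $\ker\Pi$, so is $\beta_\eps$ for small $\eps$. By (\ref{bianchi}) we have $\beta_\eps\cE_\eps=0$. As $\cE_\eps\in\ker\Pi$, it follows that $\cE_\eps=0$.

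\smallskip
{\it Step 5. Rescaling.} Fix such an $\eps>0$. The inner basis vectors $\eps^{-3}e_a$ have the original structure constants of $\mathfrak{su}(n)$. Use them together with the coordinates $y=\eps x$, and put $\cG=\eps^2\cG_\eps$. This is a definite $F$-invariant metric of the original model, and its average is $g_{\mu\nu}(y)dy^\mu dy^\nu$. A constant factor does not change the Ricci form, so $\ric-\lambda\cG=O(|y|^{k-1})$. Lemma 4 completes the proof. $\square$

\medskip\noindent
{\it Corollary.} For every $n\ge2$,
\begin{equation}\label{lower}
k(n)\ge2\left\lfloor\frac{n^2(n^2-1)-2m-2}{2r}\right\rfloor-1 .
\end{equation}
If $k\ge2$ and $m+r(\lfloor k/2\rfloor+1)\le\frac12(n^2-3)$, then every $k$-jet is attained by a block diagonal definite solution.

\medskip\noindent
{\it Proof.} For trivial $F$ we have $D_F=\frac12n^2(n^2-1)-1$. Theorem 1 gives (\ref{lower}) whenever its right-hand side is at least $2$. Otherwise there is nothing to prove: all $1$-jets of Lorentz metrics are equivalent, and de Sitter space with a suitable multiple of the Killing form is a solution.

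For the second statement, let $F\cong\mathbb Z_n^2$ be generated by conjugation with the clock and shift matrices. Their products decompose $\mathfrak{sl}_n(\mathbb C)$ into lines, one for each nontrivial character of $F$. So $F$ fixes no nonzero vector, and every $F$-invariant metric is block diagonal. Each unordered pair of mutually inverse nontrivial characters gives an invariant symmetric form. Hence $D_F\ge\frac12(n^2-1)-1$. $\square$

\medskip
The second statement stays within the class of metrics $g+h$, and the averaging, used in \cite{HOPS}. The only change is that $h$ varies over $M$.

\section{Limits of the Correspondence with Classical Theory}

From now on $\cG$ is any smooth vacuum solution with a Lorentzian average. The inner metric may be indefinite or complex, and $\lambda$ is arbitrary. We call coordinates \emph{Gaussian} for $g$ if
\[
g=-dt^2+g_{ij}(t,x)\,dx^idx^j .
\]
Such coordinates exist near every point. The indices $I,K$ run over the $d$ basis elements other than $\partial_t$.

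\medskip\noindent
{\it Lemma 5.} In Gaussian coordinates for its average, a vacuum solution can be transformed by (\ref{gauge}) so that $\cG_{00}=-1$ and $\cG_{0I}=0$. Then each $\partial_t^2\cG_{IK}$ is a universal rational function of $\lambda$, of the $\cG_{IK}$ and $\partial_t\cG_{IK}$, and of their spatial derivatives. No derivative of total order above two occurs, and the only denominators are powers of $\det(\cG_{IK})$.

\medskip\noindent
{\it Proof.} There is a unique traceless $b$ such that $\partial_t+\ad b$ is orthogonal to all inner derivations. Solve $\partial_tU=-bU$ with $U|_{t=0}=I$, and pull $\cG$ back by (\ref{gauge}). Then $\omega_0=0$ in (\ref{KK}), which gives the stated form.

In this form the only term of $\ric_{IK}$ containing two time derivatives is $\frac12\partial_t^2\cG_{IK}$. The $IK$ components of (\ref{vac}) give the assertion. $\square$

\medskip\noindent
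{\it Lemma 6.} Let $k\ge2$. Those $k$-jets at $0$ of metrics in Gaussian form which are also $k$-jets of averages of vacuum solutions lie in a real algebraic set of dimension at most
\[
q_k=\frac{d(d+1)}2\left[\binom{k+m-1}{m-1}+\binom{k+m-2}{m-1}\right]+1 .
\]

\noindent
{\it Proof.} Suppose that an average $g'$ has the same $k$-jet as a metric in Gaussian form. The Gaussian coordinates $(t',x')$ of $g'$ built on the surface $t=0$ solve
\[
g'^{-1}(dt',dt')=-1,\qquad g'^{-1}(dt',dx'^i)=0 .
\]
The functions $(t,x)$ have the same initial values and solve these equations up to terms of order $k+1$. So the two coordinate systems differ by terms of order $k+2$, and the $k$-jet of $g'$ is the same in both. We may therefore assume that $g'$ itself is in Gaussian form.

Differentiate the equations of Lemma 5 and use induction on the number of time derivatives. The $k$-jet of $\cG_{IK}$ at $0$ is then a universal rational function of three things: the $k$-jet of $\cG_{IK}|_{t=0}$, the $(k-1)$-jet of $\partial_t\cG_{IK}|_{t=0}$, and $\lambda$. These are $q_k$ complex numbers.

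The same holds for the $k$-jet of $g'_{ij}=\cG_{ij}-\cG_{ia}h^{ab}\cG_{bj}$. So this jet lies in a fixed complex algebraic variety of dimension at most $q_k$. The real points of that variety form a real algebraic set of dimension at most $q_k$. $\square$

\medskip\noindent
{\bf Theorem 2.} {\it
\begin{enumerate}
\item[(a)] For every $n\ge2$,
\begin{equation}\label{upper}
k(n)<\frac{2d(d+1)}{m-1}-m,\qquad d=n^2+m-2 .
\end{equation}
\item[(b)] There is a residual set of Lorentz metrics on $M$, in the Whitney $C^\infty$ topology, none of which is the average of a vacuum solution on any nonempty open set, for any finite group.
\item[(c)] Let $g=-dt^2+a(t)^2\gamma_{ij}(x)dx^idx^j$, where $\gamma$ is Riemannian and $a>0$ is analytic on an interval. Suppose that on some nonempty open set $g$ is the average of a vacuum solution. Then $H=\dot a/a$ satisfies an equation $P(H,\dot H,\dots,H^{(l)})=0$, where $P$ is a nonzero polynomial with constant coefficients.
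\end{enumerate}}

\noindent
In (c) the vacuum solution is not assumed to be homogeneous or isotropic.

\medskip\noindent
{\it Proof.} (a) The $k$-jets of metrics in Gaussian form fill an open subset of a vector space of dimension
\[
r\binom{k+m}m=\frac{(m-1)(k+m)}2\binom{k+m-1}{m-1}.
\]
On the other hand, $q_k<d(d+1)\binom{k+m-1}{m-1}$. If $(m-1)(k+m)\ge2d(d+1)$, Lemma 6 shows that not all of these jets are attained.

(b) Fix $n$. Every $k$-jet of an average arises from one in Gaussian form by the $(k+1)$-jet of a change of coordinates. So these jets lie in a semialgebraic set $Z$ of dimension at most $q_k+m\binom{k+m+1}m$. The space of all $k$-jets of metrics at a point has dimension $\frac12m(m+1)\binom{k+m}m$. Since $q_k=O(k^{m-1})$, the codimension of $Z$ is at least $r\,k^m/m!-O(k^{m-1})$. It exceeds $m$ for large $k$.

The set $Z$ is a finite union of submanifolds. By Thom's jet transversality theorem \cite{GG}, the metrics whose $k$-jets avoid $Z$ at every point of a given chart form a residual set. Intersect these sets over a countable atlas and over all $n$.

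(c) Put the solution in the form of Lemma 5, and replace all functions by their Taylor series at one point. Let $\mathbb K$ be the field generated over $\mathbb C$ by the $\cG_{IK}$ and all their derivatives, inside the fraction field of $\mathbb C[[t,x]]$. By Lemma 5, $\mathbb K$ is already generated by the \emph{spatial} derivatives, of all orders, of the finitely many elements $\cG_{IK}$ and $\partial_t\cG_{IK}$. It contains $H=\partial_tg_{11}/(2g_{11})$ and all the $H^{(j)}$.

We now use a standard finiteness argument of differential algebra (compare \cite[Chapter II]{Kolchin}). Let $\Omega$ be the $\mathbb K$-vector space of K\"ahler differentials $\delta f$ of $\mathbb K$ over $\mathbb C$. The rule
\[
\partial_i(f\,\delta f')=(\partial_if)\,\delta f'+f\,\delta(\partial_if')
\]
makes $\Omega$ a module over the ring $\mathbb K[\partial_1,\dots,\partial_{m-1}]$ of spatial differential operators. This ring is left Noetherian, and $\Omega$ is generated by the $\delta\cG_{IK}$ and $\delta(\partial_t\cG_{IK})$. So every submodule of $\Omega$ is finitely generated.

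Since $\partial_i\,\delta H^{(j)}=0$, the $\mathbb K$-span of any set of the $\delta H^{(j)}$ is a submodule. Hence the span of all of them is finite-dimensional, and $\delta H,\dots,\delta H^{(l)}$ are linearly dependent for some $l$. In characteristic zero this means that $H,\dots,H^{(l)}$ are algebraically dependent over $\mathbb C$. By analyticity, the relation between the Taylor series holds on the whole interval. $\square$

\section{A Simple Example}

Let $m=4$, so that $r=6$ and $d=n^2+2$. Since $n^4-n^2$ is divisible by $12$, the bounds (\ref{lower}) and (\ref{upper}) reduce to (\ref{main}).

For $G=\mathbb Z_2$, the group used in the examples of \cite{HOPS,HMPS}, we get $k(2)\le23$. This group has too few inner degrees of freedom for Theorem 1 to apply.

For $G=\mathbb Z_3$ there are $35$ independent traceless symmetric forms on $\mathfrak{su}(3)$. With $k=9$ we have $J=5$, and the construction uses $4+6\cdot5=34$ of them. Thus
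\[
9\le k(3)\le83 .
\]
Take any space-time, for instance a dust universe or the interior of a star, and any event at which it is smooth. There is an exact definite solution of $\ric=0$ for $G=\mathbb Z_3$ whose average matches the metric at that event through ninth derivatives. The energy-momentum tensor, defined by the usual Einstein equations, is then matched through seventh derivatives. For a group of order four the corresponding orders are $37$ and $35$.

Now consider the flat Friedmann universe whose scale factor, for $t>0$, is Euler's gamma function. By H\"older's theorem \cite{Holder}, this function satisfies no algebraic differential equation, so its logarithmic derivative satisfies none either. By Theorem 2(c), this universe is nowhere the average of a vacuum solution, for any finite group. By Theorem 1, it can still be matched at any event to any prescribed order once the group is large enough.

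\section{Concluding Remarks}

The finite model was proposed with the hope that matter would emerge from a source-free noncommutative geometry. Our results on this proposal are the following.

1. Averaging yields much more than the vacuum space-times of \cite{HOPS} and the particular solutions of \cite{HMPS}. Every finite jet of every space-time comes from an exact vacuum solution, for every sufficiently large finite group. No indefinite inner metric is needed. In particular, positivity of the inner metric imposes no pointwise energy condition on the averaged space-time.

2. The order of this agreement grows like the fourth power of $|G|$, and no faster. In dimension $m$, as $n\to\infty$,
\[
\Big(\frac2{m(m-1)}-o(1)\Big)n^4\le k(n)\le\Big(\frac2{m-1}+o(1)\Big)n^4 .
\]

3. In the language of Rainich theory, the averages for a given group satisfy a nontrivial polynomial identity among the derivatives of the metric in Gaussian coordinates. The lowest order of such an identity is comparable to $|G|^4$.

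4. Finite groups do not produce arbitrary matter exactly. A generic space-time is excluded for all of them at once, and so is every analytic Friedmann universe whose Hubble function satisfies no algebraic differential equation.

Some questions remain open. The constants in the two bounds differ asymptotically by the factor $m$. For block diagonal metrics we have shown only that the order of agreement lies between constant multiples of $n^2$ and $n^4$. The solutions of Theorem 1 are local and their domains may shrink as $k$ grows, so we do not claim approximation on a fixed region of space-time. Finally, it would be interesting to know which differentially algebraic expansion laws occur exactly.

\end{document}
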